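\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\colim}{colim}

\title{The tangent bundle as a relative model category: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma showed that the tangent bundle $\T\M\to\M$ of a left proper combinatorial model category is a relative model category, and that over the fibrant objects it is a model fibration whose fibers are categories of parameterized spectra. We give a short proof of this theorem. Both relative factorization axioms come from one small object argument, applied to the vertical parts of the generating maps.
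\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Quillen cohomology of an object $A$ takes its coefficients in spectra parameterized over $A$. In Lurie's account of the cotangent complex \cite[\S 7.3]{Lur}, these coefficients, for all $A$ at once, form the \textbf{tangent bundle} of a presentable $\infty$-category. Harpaz, Nuiten and Prasma \cite{HNP} constructed a strict version $\pi:\T\M\to\M$ for every left proper combinatorial model category $\M$. Their main theorem \cite[Theorem 3.1.9]{HNP} says that $\pi$ is a \textbf{relative model category} in the sense of \cite{HP}, and that over the fibrant objects it is a \textbf{model fibration} with fibers $\Sp(\M_{A//A})$. This note gives a short proof of that theorem, with the same hypotheses and conclusions (Theorem~\ref{t:main}).

The difficulty is that factoring a map in $\T\M$ may change the base object. The proof in \cite{HNP} first treats the Reedy model structure by induction on degree. It then passes to a Bousfield localization, by pushing a factorization back into the fiber and repairing it with left properness and two recognition criteria for local fibrations. Finally, it identifies the fibers by comparing latching objects. Hebestreit, Sagave and Schlichtkrull \cite{HSS} meet the same difficulty for symmetric spectra in retractive spaces. They construct the fiberwise model structures separately and compare them with the global one. Batanin, De Leger and White \cite{BDW} descend from global to fiberwise structures in the setting of transferred model structures, while \cite{Roi,Sta,HP,CM} assemble a global structure from given fiberwise ones.

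We will instead build factorizations that never change the base. Every map $f$ in $\T\M$ is a coCartesian arrow followed by a map $f_\sharp$ covering an identity, its \textbf{vertical part}. Attaching cells along the vertical parts of the generating (trivial) cofibrations leaves the base fixed, and these cells suffice to produce a (trivial) fibration over any (trivial) fibration of $\M$. This handles both factorization axioms at once, directly in the localized model structure. The fibers are then recognized from their trivial fibrations and fibrant objects. No Reedy induction, repair step or latching object is needed.

These two arguments (Propositions~\ref{p:relative} and~\ref{p:fibers}) are what we add. Translating lifting problems by means of vertical parts, as in Lemma~\ref{l:lifting}, is a standard device; see \cite{Sta,CM} and \cite[Lemma 3.1.5]{HNP}. The construction of $\T\M$, the two-out-of-three step in Lemma~\ref{l:vertical} and the properness argument at the end follow \cite{HNP}. We prove them here, so that no result of that paper is assumed. We do not revisit its results on tensor structures and on the comparison with Lurie's construction. The former is independent of the theorem, and the latter uses only its statement.

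\section{Tangent model categories}

In this section we recall the definitions and construct $\T\M$. Throughout, $\M$ is a left proper combinatorial model category and $\Map^h$ denotes the derived mapping space. We say that $f$ \textbf{lifts against} $q$ if it has the left lifting property with respect to $q$. Besides the small object argument, we use the following standard facts.

\begin{enumerate}
\item[(F1)] A map $f$ in a model category is a weak equivalence if and only if $\Map^h(f,Z)$ is one for all fibrant $Z$. A Quillen pair $L\dashv R$ gives natural equivalences $\Map^h(LX,Z)\simeq\Map^h(X,RZ)$ for $X$ cofibrant and $Z$ fibrant. Homotopy pushouts in the first variable of $\Map^h$, and homotopy pullbacks in the second, are sent to homotopy pullbacks \cite[Chapters 17 and 19]{Hir}.
\item[(F2)] Reedy model structures on diagrams in $\M$ are left proper and combinatorial, and Reedy (co)fibrations are levelwise (co)fibrations \cite[Chapter 15]{Hir}.
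\item[(F3)] There is a set $G$ of cofibrant objects of $\M$ such that the functors $\Map^h(D,-)$, $D\in G$, jointly detect weak equivalences \cite[Proposition 3.2]{Hov}.
\item[(F4)] A left proper combinatorial model category has a left Bousfield localization at any set of maps. It is combinatorial, and its fibrant objects are the fibrant local objects \cite[Theorem 4.7]{Bar}.
\item[(F5)] The pullback along a fibration of a weak equivalence between fibrant objects is a weak equivalence \cite[Proposition 13.1.2]{Hir}.
\end{enumerate}

\subsection{Spectrum objects}

Let $\I$ be the poset $\NN\times\NN$. The \textbf{diagonal squares} of an $\I$-diagram are its restrictions to $\{n,n+1\}\times\{n,n+1\}$ for $n\geq0$. For $A\in\M$, let $\M_{A//A}$ be the category of diagrams $A\to X\to A$ composing to the identity, with weak equivalences, cofibrations and fibrations defined in $\M$. Since $\I$ is a direct category, the (trivial) fibrations of the Reedy model structure on $(\M_{A//A})^{\I}$ are the levelwise ones.

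\begin{defn}\label{d:sp}
A diagram $Z:\I\to\M_{A//A}$ is an \textbf{$\Omega$-spectrum} if $Z(n,m)\to A$ is a weak equivalence for $n\neq m$ and its diagonal squares are homotopy Cartesian in $\M_{A//A}$. A map $f$ is a \textbf{stable equivalence} if $\Map^h(f,Z)$, computed in the Reedy model structure, is a weak equivalence for every $\Omega$-spectrum $Z$. We write $\Sp(\M_{A//A})$ for the model structure given by the Reedy cofibrations and the stable equivalences.
\end{defn}

For fibrant $A$, which is the case we need, the existence of this model structure will come out of Proposition~\ref{p:fibers}.

\subsection{Parameterized spectrum objects}

Let $\I_*$ be obtained from $\I$ by freely adjoining a zero object $*$. Let $\pi:\M^{\I_*}\to\M$ be evaluation at $*$, and let $c:\M\to\M^{\I_*}$ be the constant diagram functor. As $*$ is both initial and terminal, $c$ is both left and right adjoint to $\pi$. The fiber of $\pi$ over $A$ is $(\M_{A//A})^{\I}$, with zero object $cA$.

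Given $u:A\to B$ in $\M$, a diagram $X$ over $A$ and a diagram $Y$ over $B$, put
\[
u_!X=X\amalg_{cA}cB,\qquad u^*Y=Y\times_{cB}cA,
\]
choosing the values at $*$ to be $B$ and $A$ respectively. By adjunction, $X\to u_!X$ is a coCartesian lift of $u$ and $u^*Y\to Y$ is a Cartesian lift. Hence a map $f:X\to Y$ over $u$ has two canonical factorizations
\[
X\longrightarrow u_!X\xrightarrow{\ f_\sharp\ }Y,
\qquad
X\xrightarrow{\ f^\sharp\ }u^*Y\longrightarrow Y,
\]
in which $f_\sharp$ and $f^\sharp$ cover identities.

We make $\I_*$ a Reedy category with $\deg(*)=0$ and $\deg(n,m)=n+m+1$. The maps $x\to *$ lower degree, while the maps $*\to x$ and the non-identity maps of $\I$ raise it. The matching object of $X$ at any $x\in\I$ is then $X(*)$. The definition of the Reedy model structure therefore reads:
\begin{enumerate}
\item[(R)] A map $q$ is a Reedy (trivial) fibration if and only if $\pi q$ is a (trivial) fibration and $q^\sharp$ is a levelwise (trivial) fibration.
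\end{enumerate}

\begin{defn}
A diagram $Z:\I_*\to\M$ is a \textbf{parameterized $\Omega$-spectrum} if $Z(n,m)\to Z(*)$ is a weak equivalence for $n\neq m$ and its diagonal squares are homotopy Cartesian in $\M$. A map $f$ is a \textbf{stable equivalence} if $\Map^h(f,Z)$, computed in the Reedy model structure, is a weak equivalence for all such $Z$. The \textbf{tangent bundle} $\T\M$ is the model structure on $\M^{\I_*}$ given by the Reedy cofibrations and the stable equivalences.
\end{defn}

\begin{pro}\label{p:exists}
The model category $\T\M$ exists and is combinatorial. Its fibrant objects are the Reedy fibrant parameterized $\Omega$-spectra. The functor $\pi:\T\M\to\M$ preserves cofibrations, fibrations and weak equivalences.
\end{pro}

\begin{proof}
Evaluation at $x\in\I_*$ is right Quillen for the Reedy structure; let $F_x$ be its left adjoint. Let $S$ consist of the canonical maps
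\[
F_*D\to F_{n,m}D\quad(n\neq m),\qquad
F_{n+1,n}D\amalg^h_{F_{n+1,n+1}D}F_{n,n+1}D\to F_{n,n}D\quad(n\geq0),
\]
where $D\in G$ and $\amalg^h$ is a chosen homotopy pushout. Since $\Map^h(F_xD,Z)\simeq\Map^h(D,Z(x))$, facts (F1) and (F3) show that the $S$-local objects are the parameterized $\Omega$-spectra. The first two claims now follow from (F2) and (F4).

The cofibrations and fibrations of $\T\M$ are Reedy cofibrations and fibrations, so $\pi$ preserves them. Moreover, $\pi\dashv c$ is a Quillen pair for the Reedy structure, and $\pi$ preserves levelwise weak equivalences. For fibrant $A$ we thus have $\Map^h(\pi f,A)\simeq\Map^h(f,cA)$. As $cA$ is a parameterized $\Omega$-spectrum, (F1) shows that $\pi$ sends stable equivalences to weak equivalences.
\end{proof}

\section{The tangent bundle}

\subsection{The tangent bundle as a relative model category}\label{s:relative}

We begin with the notions from \cite[\S 5]{HP} that enter the theorem. Let $\rho:\N\to\mathcal B$ be a Cartesian and coCartesian fibration between categories equipped with wide subcategories of weak equivalences, cofibrations and fibrations. We write $(\cL,\cR)$ for either of the pairs
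\[
(\text{cofibrations},\ \text{trivial fibrations}),\qquad
(\text{trivial cofibrations},\ \text{fibrations})
\]
in $\N$, and $(\cL_0,\cR_0)$ for the corresponding pair in the base.

Consider maps $f:X\to Y$ and $q:Z\to W$ in $\N$. A \textbf{relative lifting problem} consists of a commutative square, given by $a:X\to Z$ and $b:Y\to W$, together with a diagonal filler $g:\rho Y\to\rho Z$ of its image. A \textbf{solution} is a diagonal filler $h:Y\to Z$ with $\rho h=g$.

\begin{defn}\label{d:relative}
The functor $\rho$ is a \textbf{relative model category} if the following hold for both pairs $(\cL,\cR)$.
\begin{enumerate}
\item It admits all small relative limits and colimits, and it sends $\cL$ into $\cL_0$ and $\cR$ into $\cR_0$.
\item If two of $f,g,gf$ are weak equivalences, then so is the third, provided that its image is one. A retract of a weak equivalence, cofibration or fibration is again one, provided that its image is.
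\item Every relative lifting problem with $f\in\cL$ and $q\in\cR$ has a solution.
\item Every factorization $\rho f=pu$ with $u\in\cL_0$ and $p\in\cR_0$ is the image of a factorization $f=qi$ with $i\in\cL$ and $q\in\cR$.
\end{enumerate}
\end{defn}

Applying these axioms over an identity shows that the three classes restrict to a model structure on each fiber $\N_A$.

\begin{defn}\label{d:fibration}
A relative model category is a \textbf{model fibration} if, for every weak equivalence $u:A\to B$ of the base,
\begin{enumerate}
\item[(a)] the coCartesian arrow $X\to u_!X$ is a weak equivalence whenever $X$ is cofibrant in $\N_A$;
\item[(b)] the Cartesian arrow $u^*Y\to Y$ is a weak equivalence whenever $Y$ is fibrant in $\N_B$.
\end{enumerate}
It is \textbf{classified} by the pseudofunctor which sends $A$ to the model category $\N_A$ and a map $u$ to the Quillen pair $u_!\dashv u^*$.
\end{defn}

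\begin{thm}[Harpaz--Nuiten--Prasma]\label{t:main}
For every left proper combinatorial model category $\M$, the projection $\pi:\T\M\to\M$ is a relative model category. Its restriction over the full subcategory $\M^{\mathrm{fib}}$ of fibrant objects is a model fibration, classified by $A\mapsto\Sp(\M_{A//A})$.
\end{thm}

From now on $\rho=\pi$. By Proposition~\ref{p:exists}, $\pi$ sends $\cR$ into $\cR_0$, so its left adjoint $c$ sends $\cL_0$ into $\cL$. Since $X\to u_!X$ is a pushout of $cu$, we obtain
\begin{equation}\label{e:cocart}
u\in\cL_0\quad\Longrightarrow\quad (X\to u_!X)\in\cL .
\end{equation}

\begin{lem}\label{l:lifting}
For maps $f:X\to Y$ and $q:Z\to W$ in $\T\M$, the following are equivalent:
\begin{enumerate}
\item[(i)] every relative lifting problem for $f$ and $q$ has a solution;
\item[(ii)] $f_\sharp$ lifts against $q$;
\item[(iii)] $f$ lifts against $q^\sharp$.
\end{enumerate}
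\end{lem}

\begin{proof}
Let $u=\pi f$. A map $a':u_!X\to Z$ amounts to a pair $a:X\to Z$, $g:\pi Y\to\pi Z$ with $gu=\pi a$. In these terms, the equation $qa'=bf_\sharp$ says that $qa=bf$ and $(\pi q)g=\pi b$, and the equation $hf_\sharp=a'$ says that $hf=a$ and $\pi h=g$. So squares from $f_\sharp$ to $q$ are exactly relative lifting problems, and their fillers are exactly the solutions. This proves (i)$\Leftrightarrow$(ii), and (i)$\Leftrightarrow$(iii) is dual.
\end{proof}

\begin{lem}\label{l:vertical}
If $f$ is a (trivial) cofibration in $\T\M$, then so is $f_\sharp$.
\end{lem}

\begin{proof}
Let $f:X\to Y$ be a cofibration. The trivial fibrations of $\T\M$ are the Reedy trivial fibrations, and if $q$ is one then so is $q^\sharp$, by (R). Thus $f$ lifts against $q^\sharp$, and so $f_\sharp$ lifts against $q$. Hence $f_\sharp$ is a cofibration. If $f$ is a trivial cofibration, then so is $u=\pi f$, and so is $X\to u_!X$ by \eqref{e:cocart}. Then $f_\sharp$ is a weak equivalence by two-out-of-three.
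\end{proof}

\begin{pro}\label{p:relative}
The functor $\pi:\T\M\to\M$ is a relative model category.
\end{pro}

\begin{proof}
Given a diagram $\delta$ in $\T\M$ and a cocone on $\pi\delta$ with vertex $A$, the relative colimit is $u_!(\colim\delta)$, where $u:\colim\pi\delta\to A$ is the induced map. Relative limits are dual. With Proposition~\ref{p:exists}, this gives axiom (1). Axiom (2) holds because $\T\M$ is a model category, and axiom (3) follows from Lemmas~\ref{l:vertical} and~\ref{l:lifting}.

For axiom (4), choose a set $J\subseteq\cL$ such that $\cR$ is the class of maps against which $J$ lifts. Put $J_\sharp=\{j_\sharp : j\in J\}$, so that $J_\sharp\subseteq\cL$ by Lemma~\ref{l:vertical}. Let $f:X\to Y$ satisfy $\pi f=pu$ with $u\in\cL_0$ and $p\in\cR_0$. Then $f$ factors through a map $u_!X\to Y$ over $p$. Since $\T\M$ is locally presentable, we may apply the small object argument for $J_\sharp$ to this map, obtaining
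\[
X\longrightarrow u_!X\xrightarrow{\ k\ }Z\xrightarrow{\ q\ }Y .
\]
Here $k$ is a transfinite composite of pushouts of maps in $J_\sharp$, and $J_\sharp$ lifts against $q$. As $\pi$ preserves colimits and sends $J_\sharp$ to identities, $\pi k$ is an isomorphism. After replacing $Z(*)$ by an isomorphic object we may assume that it is the identity. Then $X\to Z$ covers $u$ and $q$ covers $p$. The map $X\to Z$ lies in $\cL$, by \eqref{e:cocart} and because $k\in\cL$.

It remains to see that $q\in\cR$. Consider a square from some $j\in J$ to $q$. Its image in $\M$ has a filler, because $\pi j\in\cL_0$ and $p\in\cR_0$. Since $j_\sharp$ lifts against $q$, Lemma~\ref{l:lifting} provides a filler of the square itself.
\end{proof}

\subsection{The tangent bundle as a model fibration}

By Proposition~\ref{p:relative}, each fiber $(\T\M)_A$ is a model category, with the functorial factorizations just constructed. The adjunctions $u_!\dashv u^*$ are Quillen pairs, because for any map $k$ in a fiber, $u_!k$ is a pushout of $k$ in $\T\M$.

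\begin{pro}\label{p:fibers}
If $A$ is fibrant, then $(\T\M)_A=\Sp(\M_{A//A})$ as model categories.
\end{pro}

\begin{proof}
Let $\cP$ denote $(\M_{A//A})^{\I}$ with its Reedy model structure. By (R), the trivial fibrations of $(\T\M)_A$ are the levelwise trivial fibrations, as in $\cP$. The two model categories therefore have the same cofibrations. Fibrations of $(\T\M)_A$ are levelwise fibrations, so the identity $\cP\to(\T\M)_A$ is left Quillen.

We claim that a diagram $Z$ over $A$ is fibrant in $(\T\M)_A$ if and only if it is fibrant in $\T\M$. If $Z\to cA$ is a fibration, then $Z$ is fibrant in $\T\M$, because $cA$ is. Conversely, suppose that the map $t$ from $Z$ to the terminal object of $\T\M$ is a fibration. By axiom (3) and Lemma~\ref{l:lifting}, every trivial cofibration lifts against $t^\sharp$, which is the map $Z\to cA$. This proves the claim.

By Proposition~\ref{p:exists} and (R), the fibrant objects of $(\T\M)_A$ are thus the parameterized $\Omega$-spectra over $A$ which are fibrant in $\cP$. The forgetful functor $\M_{A//A}\to\M$ preserves pullbacks and fibrations, and it preserves and detects weak equivalences. As $A$ is fibrant, it also preserves fibrant objects. So it preserves and detects homotopy Cartesian squares, and the fibrant objects of $(\T\M)_A$ are exactly the $\Omega$-spectra which are fibrant in $\cP$.

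By (F1), a map $f$ is therefore a weak equivalence in $(\T\M)_A$ if and only if $\Map^h(f,Z)$ is one for all such $Z$. The Quillen pair above lets us compute these mapping spaces in $\cP$. Every $\Omega$-spectrum is levelwise equivalent to a fibrant one, so these maps $f$ are the stable equivalences of Definition~\ref{d:sp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first assertion is Proposition~\ref{p:relative}, and the axioms of Definition~\ref{d:relative} are inherited by the restriction over any full subcategory of $\M$. Let $u:A\to B$ be a weak equivalence between fibrant objects.

If $X$ is cofibrant in $(\T\M)_A$, then each $A\to X(x)$ is a cofibration by (F2). Hence $X(x)\to X(x)\amalg_AB$ is a weak equivalence, by left properness. If $Y$ is fibrant in $(\T\M)_B$, then each $Y(x)\to B$ is a fibration. Hence $Y(x)\times_BA\to Y(x)$ is a weak equivalence, by (F5). Levelwise weak equivalences are stable equivalences, so conditions (a) and (b) of Definition~\ref{d:fibration} hold.

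The restriction over $\M^{\mathrm{fib}}$ is thus a model fibration. By Proposition~\ref{p:fibers} it is classified by $A\mapsto\Sp(\M_{A//A})$, with a map $u$ acting by levelwise pushout and pullback along $u$.
\end{proof}

\begin{rem}
The arguments of \S\ref{s:relative} make no use of spectra or of properness. They apply to any combinatorial model structure on $\M^{\I_*}$ which has the Reedy cofibrations and for which $\pi$ preserves cofibrations, fibrations and weak equivalences. Left properness enters only in the construction of $\T\M$ and in condition (a).
\end{rem}

\end{document}
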